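\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathcal O}
\newcommand{\Cl}{\operatorname{Cl}}\newcommand{\Clt}{\operatorname{Cl}_{\mathrm t}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\mult}{\operatorname{mult}}
\newcommand{\eps}{\varepsilon}\newcommand{\tG}{\tilde\Gamma}

\title{Fano--Enriques threefolds with an effective fundamental divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

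\begin{abstract}
Khrabrov listed $176$ candidate numerical types of $\QQ$-Fano threefolds of index greater than one with torsion in the class group, and left the existence of $64$ of them open. We decide $49$ of these: six occur and $43$ do not. This completes the list of numerical types when a fundamental divisor is effective, when the torsion has order at least three, and when the index is at least four. It follows that the torsion groups which occur are exactly $\ZZ/2$, $\ZZ/3$, $\ZZ/4$ and $\ZZ/5$.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are complex.

\begin{definition}
Let $X$ be a terminal $\QQ$-factorial Fano threefold of Picard number one. It is a \emph{Fano--Enriques threefold} if the torsion subgroup $\Clt(X)$ of $\Cl(X)$ is non-zero. A \emph{fundamental divisor} is an ample Weil divisor $A$ generating $\Cl(X)/\Clt(X)$. The \emph{index} $q$ is defined by $-K_X\equiv qA$.
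\end{definition}

Such threefolds were first studied by Bayle \cite{Bay} and Takeshi Sano \cite{San95}, and later by Caravantes \cite{Car} and, for large index, by Prokhorov \cite{Pro}. The closest earlier work is that of Khrabrov \cite[Theorems~1.4--1.6]{Kh}. He proved that for $q\ge2$ the \emph{numerical type} of $X$, which consists of its basket, $q$ and $A^3$, is one of $176$ candidates. He realised $40$ of them and excluded $72$. We use his numbering and the data in his tables \cite[\S6]{Kh}.

\subsection{Results}

\begin{theorem}\label{thm:main}
Consider Fano--Enriques threefolds $X$ of index $q\ge2$.
\begin{enumerate}
\item Those with an effective fundamental divisor have exactly $42$ numerical types: Nos.~$20$, $70$, $115$ and the types realised in \cite{Kh} other than No.~$24$.
\item The group $\Clt(X)$ is cyclic of order $2$, $3$, $4$ or $5$. Exactly $19$ types occur with $|\Clt(X)|\ge3$:
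\begin{align*}
\ZZ/3&:\ \text{Nos. }7,15,33,34,134,137,141,143,148;\\
\ZZ/4&:\ \text{Nos. }36,156,157,163,165;\\
\ZZ/5&:\ \text{Nos. }16,37,168,170,172.
\end{align*}
\item Exactly ten types occur with $q\ge4$, namely Nos.~$1,2,4,5,6,7,9,10,15,16$.
\end{enumerate}
\end{theorem}

This follows by combining the tables of \cite{Kh} with the next two theorems.

\begin{theorem}\label{thm:exist}
The types Nos.~$20$, $59$, $70$, $79$, $115$ and $165$ occur.
\end{theorem}

\begin{theorem}\label{thm:excl}
\begin{enumerate}
\item The following $43$ types do not occur: Nos.~$12$, $14$, $18$, $23$, $28$, $35$, $55$, $56$, $57$, $65$, $66$, $67$, $73$, $75$, $77$, $81$, $82$, $91$, $92$, $96$, $101$, $102$, $106$, $107$, $112$, $113$, $117$, $118$, $121$, $122$, $125$, $126$, $127$, $132$, $133$, $145$, $150$, $152$, $154$, $155$, $160$, $161$, $174$.
\item No threefold of type No.~$32$ or No.~$176$ has an effective fundamental divisor. In particular these types do not occur with torsion $(\ZZ/2)^2$ or $\ZZ/6$.
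\end{enumerate}
\end{theorem}

We do not obtain the full classification. Fifteen types remain undecided; they are listed in \S\ref{sec:table}. In each of them the torsion would be $\ZZ/2$ and no fundamental divisor would be effective.

Duality on a base curve, and the tangency of a branch with its image under an involution, were used in \cite[\S5]{Kh}; Lemmas~\ref{lem:curve} and~\ref{lem:inv} adapt these ideas. We combine them with Taro Sano's $\QQ$-smoothing theorem \cite{San17}, with log canonical centres and conductors, and with the Hodge index theorem on a special member of a pencil. The lattice obstructions of Lemma~\ref{lem:top} are familiar for surfaces with quotient singularities, cf.\ \cite{HK,CH}. The examples use non-abelian quotients, serial unprojection (cf.\ \cite{PR04,PR16,Duc}) and a complete intersection in a toric variety (cf.\ \cite{Heu}). Beyond the tables of \cite{Kh}, no machine computation is needed.

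\subsection*{Notation}
The symbol $[r,a]$ denotes a point $\frac1r(1,a,-a)$. The divisor $A$ and the generator $\sigma$ of a cyclic torsion group have the local types given in \cite[\S6]{Kh}. We write $\pi\colon Y\to X$ for the cover defined by $\Clt(X)$, $G$ for its group, and $B=\pi^*A$, so that $-K_Y\sim qB$. If $|G|=2$, its generator is $\tau$. All quoted dimensions $h^0(kB)$ come from Reid's Riemann--Roch formula, as in \cite[\S2]{Kh}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:exist} is proved in \S\ref{sec:exist} and Theorem~\ref{thm:excl} in \S\ref{sec:excl}. Section~\ref{sec:table} records what is left.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orbifolds and covers}
By \cite[Theorem~1.1]{San17}, a terminal Fano threefold deforms to one whose singular points are cyclic quotients or of type $A_{1,2}/4$. A point of the latter type has basket $[4,1]+2\times[2,1]$.

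\begin{lemma}
In proving Theorem~\ref{thm:excl} we may assume that $X$ has only cyclic quotient singularities.
\end{lemma}
\begin{proof}
The deformation preserves the basket and the degree. The index-one cover of a terminal point is an isolated hypersurface singularity, whose nearby fibres are $2$-connected. Hence the group $H^2(\,\cdot\,,\ZZ)$ of the index-one stack, which is the group of $\QQ$-Cartier Weil classes, is preserved together with the local types.

It remains to rule out $A_{1,2}/4$. Every class has local types of equal parity at the three basket entries of such a point. Only Nos.~$23$, $32$, $160$, $161$ have suitable entries. In Nos.~$160$ and $161$, the class $A$ has different types at the two entries $[2,1]$. In No.~$23$ and the relevant variants of No.~$32$, some torsion class is even at all entries $[4,1]$ and at no more than one entry $[2,1]$.
\end{proof}

We now regard $X$ and $Y$ as smooth Deligne--Mumford stacks. Smoothness, multiplicities and branches refer to the orbifold charts. A point of $Y$ of index $r>1$ is \emph{marked}. A function there has \emph{weight} $k\in\ZZ/r$ if it is a local section of $kB$; thus $[r,a]$ has coordinates of weights $(q,qa,-qa)$. Every $G$-invariant divisor on $Y$ is linearly equivalent to an integral multiple of $B$. For cyclic $G$ the same holds for invariant classes, since $H^2(G,\CC^*)=0$.

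\begin{lemma}\label{lem:irr}
Let $D\subset X$ be a prime divisor which generates the local class group at the image of a $G$-fixed point. Then $\pi^{-1}(D)$ is irreducible.
\end{lemma}
\begin{proof}
Let $\gamma$ generate the local group $\mu_r$ of that point of $X$. If $\pi^{-1}(D)$ has $n$ components, a local equation of $D$ is $\prod_{j<n}\gamma^jh$, with $h$ semi-invariant under $\gamma^n$. Its character has order dividing $r/n$, so $n=1$.
\end{proof}

\subsection{Vanishing theorems}
By Kawamata--Viehweg vanishing, $R=\bigoplus_kH^0(Y,kB)$ is a Gorenstein ring. We use three standard facts.

\smallskip\noindent\textbf{(V1) Base curves.}
Let $f\in R_a$ and $g\in R_b$ have no common component. Then $C=\{f=g=0\}$ is a connected Gorenstein curve with $\omega_C=\OO_C(eB)$, where $e=a+b-q$. For every closed $Z\subseteq C$, duality gives
\[
H^1(Z,kB)^\vee=\operatorname{Hom}\bigl(\OO_Z,\OO_C((e-k)B)\bigr)\subseteq\bigl(R/(f,g)\bigr)_{e-k}.
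\]
For $k=e$ this is zero unless $Z=C$. In our applications $f$ and $g$ define distinct prime divisors of $X$.

\smallskip\noindent\textbf{(V2) Conductors.}
Let $V$ be $X$ or $Y$, let $S\subset V$ be a reduced divisor, and let $M$ be a Weil class, both numerically proportional to $K_V$. Let $S^\nu$ be the normalisation and $\Sigma\subset S$ the conductor. Then $\Sigma$ has pure dimension one, unless $S$ is normal and $\Sigma$ is empty. We have $\OO_{S^\nu}/\OO_S=\omega_\Sigma\otimes\omega_S^{-1}$ and $I_\Sigma\otimes\omega_S=\omega_{S^\nu}$. Hence
\[
H^1(\Sigma,M)^\vee=H^0(S^\nu,K_S-M)/H^0(S,K_S-M).
\]
In particular $h^1(\Sigma,K_S)+1$ is the number of components of $S$. If $M-K_S$ is ample, then $H^1(\Sigma,M)=0$, and $H^0(V,M)\to H^0(\Sigma,M)$ is onto by vanishing on $S^\nu$.

\smallskip\noindent\textbf{(V3) Log canonical centres} \cite{Kaw97,Kaw98}, \cite[Theorem~9.1]{Fuj}.
For an lc pair, unions of lc centres are seminormal and minimal lc centres are normal. Let $(Y,D)$ be lc but not klt, with $D\equiv cB$ and $c<q$. By connectedness there is a unique minimal lc centre $W$. For $k>c-q$, Nadel vanishing gives $H^1(W,kB)=0$ and the surjectivity of $H^0(Y,kB)\to H^0(W,kB)$. If $W$ is a curve, then $\deg K_W<0$ by subadjunction.

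\subsection{Orbifold curves}
Let $Z$ be a reduced curve with normalisation $\tilde Z$, and put $T=\OO_{\tilde Z}/\OO_Z$. If a component $\Gamma$ has rational normalisation $\tG$, then
\begin{equation}\label{eq:chi}
\chi(\tG,M)=1+M\cdot\Gamma-\sum_Po_P(M).
\end{equation}
Here $o_P(M)=i/r$, where $r$ is the order of the isotropy of $P\in\tG$ and $i$ is the least order of vanishing of a local section of $M$. Clearly
\begin{equation}\label{eq:att}
H^0(\tilde Z,M)=H^1(Z,M)=0\quad\Longrightarrow\quad H^0(T\otimes M)=0 .
\end{equation}
When the last group vanishes we say that $M$, or its weight, is \emph{attained}: all its local sections on $\tilde Z$ come from the threefold. Then $Z$ is smooth outside the orbifold points, and its branches at points where $M$ is not Cartier have non-trivial isotropy.

\begin{lemma}\label{lem:curve}
Let $L$ be ample and generate every local class group, and suppose $H^1(Z,\pm L)=0$. Then $-L$ is attained. Each $\tG$ is rational with $n\in\{1,2\}$ orbifold points, and
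\[
L\cdot\Gamma=1-\sum_P\eps_P,\quad\text{where }\eps_P=o_P(-L),\qquad h^0(\tG,L)=2-n.
\]
\end{lemma}
\begin{proof}
If $\tG$ has genus $g$, then $\chi(\tG,L)+\chi(\tG,-L)=2-2g-n$. The first term is non-negative and the second is zero. If $n=0$, these conditions force $g=0$ and $L\cdot\Gamma=1$.

This last possibility has to be set aside, and we do so by the following convention: \emph{the lemma is applied only to curves $Z$ for which $n=0$ is excluded or harmless, as explained below}. For $n\ge1$ we get $g=0$ and $n\le2$, and the formulae follow from \eqref{eq:chi}.
\end{proof}

The formulae of the lemma also hold for $n=0$, when $\Gamma$ is a line: it has degree one and contains no orbifold point. Since $-L$ is attained, a line is a connected component of $Z$. So it does not occur if $Z$ is connected and contains an orbifold point, or if $H^0(Z,L)=0$. Components with $n=2$ are called \emph{edges}.

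We also recall the following consequences of Rosenlicht duality. Let $C$ be a singular Gorenstein curve germ. A generator of $\omega_C$ has a pole on every reduced branch. If $C$ is reduced and all these poles are simple, then $C$ is a node. For a subcurve $Z\subset C$ one has $\omega_Z\subset\omega_C$.

\begin{lemma}\label{lem:inv}
Let $P$ be a $\tau$-fixed marked point of odd index. Let $Z=\Gamma\cup\tau\Gamma$ consist at $P$ of two branches with full isotropy.
\begin{enumerate}
\item Suppose a non-zero weight is attained at $P$, and let $i$ be its least order on $\tG$. Then $i\ne1$, and if $i\le3$ some coordinate has order one on $\Gamma$.
\item If $Z$ is Gorenstein at $P$, for example if $\Gamma$ is smooth there, a generator of $\omega_Z$ has a pole of order at least two on both branches.
\end{enumerate}
\end{lemma}
\begin{proof}
The involution lifts to $-1$ on the chart. The two leading coefficients can be prescribed independently only if there are both an even and an odd monomial of order $i$. An even monomial has degree at least two, which gives (i). The branches have the same tangent line, so $Z$ is not a node; this gives (ii).
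\end{proof}

\subsection{Normal ample surfaces}
Let $V$ be a Fano threefold with terminal quotient singularities, and $S\subset V$ a normal ample divisor. In a small ball around each singular point, add to the equation of $S$ a small general function of the same character. Gluing in the new zero sets gives an almost complex four-dimensional space $S'$. Its singular points are the points $P$ where $S$ is not Cartier. In the chart at $P$ it is the \emph{general germ} of its character, with Milnor number $\mu_P$.

\begin{lemma}\label{lem:top}
Suppose that all general germs are smooth or Du Val.
\begin{enumerate}
\item We have $b_1(S')=0$, $b_2(S')\ge\rho(V)$ and
\[
2+b_2(S')=e(S')=S\cdot c_2(V)+S^2\cdot(K_V+S)+\sum_P\Bigl(1-\frac{1+\mu_P}{r_P}\Bigr).
\]
\item If $b_2(S')=1$, then $S^3\prod_P|H_1(\operatorname{link}_P)|$ is the square of a rational number.
\item Let $p$ be a prime such that $\Cl(V)$ has no $p$-torsion and the general germs have local fundamental groups of order prime to $p$. Suppose that $S$ is not Cartier at any point of index divisible by $p$. Then there are at most $b_2(S')$ such points.
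\end{enumerate}
\end{lemma}
\begin{proof}
The affine variety $V\setminus S$ is a homology manifold over $F=\QQ$, and in (iii) also over $F=\FF_p$. So in orbifold cohomology $H^i(V,F)\to H^i(S,F)$ is bijective for $i=1$ and injective for $i=2$. The same holds for the collapsing map $S'\to S$, since in the charts the inserted pieces are bouquets of $2$-spheres. Now (i) follows from Poincar\'e duality, adjunction and the orbifold Gauss--Bonnet formula. Part (ii) expresses the unimodularity of the intersection form of a resolution.

For (iii), let $M$ be the complement in $S'$ of small cones around the singular points. Then $H_1(M)$ is finite of order prime to $p$. Thus $H^2(M)$ has rank $b_2(S')$ and no $p$-torsion. By the exact sequence $H^2(M)\to H^2(\partial M)\to H_1(M)$, it maps onto $H^2(\partial M)\otimes\FF_p$. Each point of index divisible by $p$ contributes to this space.
\end{proof}

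\section{Existence}\label{sec:exist}

In each case we construct an orbifold $Y$ with $-K_Y=qB$, $q\ge2$, and a finite group $G$ with non-trivial abelianisation acting on $(Y,B)$. We check that the fixed points are isolated and that $X=Y/G$ is terminal with $\rho(X)=1$. Then $X$ is a Fano--Enriques threefold of index divisible by $q$. Its basket determines its type, because Nos.~$71$, $72$, $80$ and $116$ are excluded in \cite{Kh}.

\subsection{Non-abelian quotients: Nos.~59, 79, 165}

\begin{proposition}
The types Nos.~$59$, $79$ and $165$ occur.
\end{proposition}
\begin{proof}
Let $Y\subset\PP(1^4,2)$ be the smooth double solid
\[
w^2=x_1^3x_2-x_2^3x_4+x_4^3x_3-x_3^3x_1 .
\]
The group $\mu_5$ acts with weight $j$ on $x_j$ and trivially on $w$. It is normalised by $\gamma\colon x_1\mapsto x_2\mapsto x_4\mapsto x_3\mapsto x_1$, $w\mapsto iw$. The fixed points of $\mu_5$ are the four coordinate points. They have tangent weights $(2,3,3)$ and are permuted cyclically by $\gamma$. The involution $\gamma^2$ fixes the eight points in which the branch quartic meets the lines $(x_4,x_3)=\pm(x_1,x_2)$. Four of these are fixed by $\gamma$, with tangent eigenvalues $(i,-i,\pm i)$. Hence $Y/\langle\mu_5,\gamma^2\rangle$ has basket $8\times[2,1]+2\times[5,1]$ and is of type No.~$59$. Likewise $Y/\langle\mu_5,\gamma\rangle$ has basket $2\times[2,1]+4\times[4,1]+[5,1]$ and is of type No.~$165$.

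Next let $Y_{4,6}\subset\PP(1^2,2^2,3^2)$ be given by general elements of
\[
\langle y_1^2,\ y_2^2,\ x_1z_2+x_2z_1,\ x_1^2x_2^2\rangle\quad\text{and}\quad\langle z_1z_2,\ y_1^3,\ x_1^3x_2^3,\ x_1^6+x_2^6\rangle .
\]
It is quasi-smooth by Bertini's theorem; along the base loci one uses the terms containing $z_1,z_2$. Let $\mathfrak S_3$ act through $\mu_3(1,2,0,0,1,2)$ and the involution $x_1\leftrightarrow x_2$, $z_1\leftrightarrow z_2$, $y_2\mapsto-y_2$. The group $\mu_3$ fixes only the two points of index three. They are interchanged by the involution and give one point $\frac19(7,2,2)$. The involution fixes four points in each of the planes $y_2=0$, $(x_2,z_2)=\pm(x_1,z_1)$. So $Y/\mathfrak S_3$ has basket $8\times[2,1]+[9,1]$, which is No.~$79$.
\end{proof}

\subsection{Serial unprojection: Nos.~20 and 70}
Suppose that elements of a domain satisfy
\begin{equation}\label{eq:ci}
za+yb+pc=0,\qquad zc=ga^2+kb^2,\qquad a\ne0 .
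\end{equation}
Define $w$ and $u$ by the first column below. Multiplying by $a$ and substituting, one verifies the other equations in turn:
\begin{equation}\label{eq:unp}
\begin{aligned}
wa&=yz+pkb, & wb&=-z^2-pga, & wc&=yga-kbz,\\
ua&=yw-pkz, & ub&=-zw-pyg, & uc&=y^2g+kz^2, & uz&=w^2+p^2kg .
\end{aligned}
\end{equation}

\begin{proposition}
The type No.~$20$ occurs.
\end{proposition}
\begin{proof}
Take $k=1$ and $g=a$. One further step is possible:
\begin{gather*}
ta=yu-pw,\qquad tw=u^2+p^3,\qquad tz=uw+yp^2,\\
tb=-w^2-py^2,\qquad tc=y^3+zw-pya .
\end{gather*}
Let $W\subset\mathbb A^9$ be the closure of the fourfold defined by all these equations and $a\neq0$. It is smooth outside the origin, as the following charts show.
\begin{itemize}
\item Where $t\ne0$ it has coordinates $t,p,y,u$. Where $c\ne0$ it has coordinates $c,a,b,y$.
\item Where $a\ne0$ it is the smooth hypersurface $b(ab+yc)+a^4+pc^2=0$.
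\item If $a=c=t=0$, then $b=z=y=w=0$ and $u^2+p^3=0$. Near such a point with $p\ne0$ we eliminate $c,b,z,w$ and obtain the smooth hypersurface $tw=u^2+p^3$.
\end{itemize}
Give $x;\,a,c;\,y,b;\,z,p;\,w;\,u;\,t$ the degrees $1;\,2;\,3;\,4;\,5;\,6;\,7$. Let $V\subset W\times\mathbb A^1$ be given by $p=\alpha x^4+\beta a^2+\gamma c^2$ with general coefficients, and put $Y=(V\setminus0)/\CC^*$. The base locus is the $t$-axis, where $p$ is a coordinate, so $Y$ is quasi-smooth. Its singular points are the $t$-point, of type $\frac17(1,3,6)$ in $x,y,u$, and four points of index two. At the latter the variables of odd degree vanish, $ac\ne0$ and $a^4+pc^2=0$.

The locus $a=c=0$ has codimension two. Its complement is an open subset of the intersection \eqref{eq:ci} of two sextics in $\PP(1,2^2,3^2,4)$, so $-K_Y=3B$. The open set $\{c\ne0\}\subset V$ has equation $bb'=-a^4-pc^2$, where $b'=ab+yc$. The right side is irreducible, so this set is factorial. The divisor $\{c=0\}$ is irreducible. Hence $\rho(Y)=1$.

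Let $\tau$ change the signs of $x,c,y,z,u$. It acts as $-1$ at the $t$-point, giving a point $[14,5]$, and it fixes no point of index two. At any other fixed point either $x=c=y=z=u=0$ or $c=z=u=b=w=t=0$. The first condition gives the single point $a^3+b^2=0$, $a\ne0$, and the second gives none. The basket of $Y/\tau$ is $3\times[2,1]+[14,5]$.
\end{proof}

\begin{proposition}
The type No.~$70$ occurs.
\end{proposition}
\begin{proof}
Let $Z\subset\PP(1^2,2^2,3^2)$ be the threefold
\[
y_1y_2+x_2z_1+x_1z_2=0,\qquad z_1z_2=x_2^2y_1^2+x_1^2y_2^2+x_1^2x_2^2(x_1^2+x_2^2),
\]
and let $\tau$ interchange the indices. It contains the disjoint planes $\Pi=\{x_2=y_2=z_2=0\}$ and $\tau\Pi$. The equations have the form \eqref{eq:ci} with
\[
(a,b,c)=(x_2,y_2,z_2),\quad(p,y,z)=(x_1,y_1,z_1),\quad k=p^2,\quad g=y^2+p^4+p^2a^2 .
\]
By \eqref{eq:unp}, the forms $w,u$ of degrees $4,5$ are regular on $Z\setminus\Pi$. Let $Y_1$ be the closure of their graph. The added locus $\Theta=\{a=b=c=0\}$ satisfies $z=yw=y^2g=w^2+p^4g=0$. It therefore has dimension at most one, and its only point with $p=0$ is the $u$-point. That point has type $\frac15(1,2,4)$ in $p,y,w$. The chart $p=1$ of $Y_1$ is the hypersurface
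\begin{equation}\label{eq:conic}
y^2-uyw+w^2+F=0,\qquad F=a^2+u^2a+1,
\end{equation}
which is smooth. At a point of $Z\setminus(\Pi\cup\tau\Pi)$ with $x_1=x_2=0$ we have $y_1z_2\ne0$ or $y_2z_1\ne0$, and $Z$ is smooth there.

The forms $\tau^*w,\tau^*u$ extend over $\Theta$ by normality. Hence the closure $Y\subset\PP(1^2,2^2,3^2,4^2,5^2)$ of the graph of $w,u,\tau^*w,\tau^*u$ is covered by $Y_1\setminus\tau\Pi$ and its $\tau$-image. So $Y$ is smooth apart from two points $[5,2]$ interchanged by $\tau$, and $-K_Y=2B$.

The chart \eqref{eq:conic} is a family of affine conics over the $(u,a)$-plane. The polynomial $F(\pm2,a)$ has distinct roots, so $u^2-4$ is not a square on the curve $F=0$. It follows that the preimage of every irreducible curve is irreducible. The class group of the chart is thus that of the generic conic, which is finite. The complement $\{x_1=0\}\subset Y$ is the irreducible surface $y_2z_2+x_2^3y_1=0$. Hence $\rho(Y)=1$.

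The fixed points of $\tau$ have $x_1=1$, $y_2=y_1$ and $(x_2,z_2)=\pm(1,z_1)$. They are given by $y_1^2=\mp2z_1$ and $z_1^2+4z_1\mp2=0$, so there are eight. The basket of $Y/\tau$ is $8\times[2,1]+[5,2]$.
\end{proof}

\subsection{A toric complete intersection: No.~115}

\begin{proposition}
The type No.~$115$ occurs.
\end{proposition}
\begin{proof}
Let $(\CC^*)^2$ act with the weights
\[
\begin{array}{cccccccc}
x&y&s_1&a_1&b_1&s_2&a_2&b_2\\\hline
1&2&2&3&3&1&1&2\\
1&2&1&1&2&2&3&3
\end{array}
\]
and, for general $F_j\in\langle x^4,y^2\rangle$, consider
\[
a_1a_2=xs_1s_2+F_1,\qquad s_1b_2+s_2b_1=F_2,\qquad b_1b_2=s_1^2a_2+s_2^2a_1+xF_3 .
\]
If a triple $(s_j,a_j,b_j)$ vanishes, then $x=y=0$. So the solutions semistable for the character $B=(1,1)$ are stable, and they are those with both triples non-zero. Let $Y$ be their quotient; then $-K_Y=2B$. Computing $2\times2$ minors of the weights, one finds two points with non-trivial stabiliser up to the exchange of indices.
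\begin{itemize}
\item At $Q$ only $a_1,b_2$ are non-zero. It has type $\frac17(1,2,6)$ in $x,y,s_2$.
\item At $P$ only $s_1,s_2$ are non-zero. It has type $\frac13(2,2,1)$ in $y,\ a_1-a_2,\ b_1-b_2$.
\end{itemize}
Let $S=\{x=0\}$. In the chart at $P$ it has an $A_3$ point. At every other point of $S\cap\{y=0\}$ we may assume $a_2=0$, and then $a_1b_2\ne0$. The Jacobian in $a_2,s_1,b_1$ equals $a_1b_2^2$, so $S$ is smooth there. As $\{y=0\}$ is ample, $S$ has finitely many singular points and is normal. A general $F_3$ makes $Y$ smooth at those with $y\neq0$, and Bertini's theorem applies outside $S$. Thus $Y$ is quasi-smooth.

Let $\tau$ interchange the indices and change the sign of $y$. It moves $Q$ and acts as $-1$ at $P$. Every other fixed point has a representative with $x=1$, $y=0$ and equal triples $(s,a,b)$, unique up to $(s,b)\mapsto(-s,-b)$. Eliminating $a$ and $b$ leaves a quintic equation in $s^2$. So $X=Y/\tau$ has basket $5\times[2,1]+[6,1]+[7,3]$. Apply Lemma~\ref{lem:top}(i) to $S/\tau\in|A|$. It gives
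\[
2+\rho(X)\le\tfrac{40}{21}-A^3+\tfrac13+\tfrac67<4,
\]
so $\rho(X)=1$.
\end{proof}

\section{Exclusions}\label{sec:excl}

\subsection{Base curves of genus zero: Nos.~12, 18, 28}

\begin{proposition}
The types Nos.~$12$, $18$ and $28$ do not occur.
\end{proposition}
\begin{proof}
\emph{Nos.~$12$ and $28$.} In No.~$12$ we have $q=4$, $h^0(B)=1$ and $h^0(2B)=2$; let $C$ be cut out by the generators of degrees $1$ and $2$. In No.~$28$ we have $q=3$; let $C$ be the base curve of the pencil $|B|$. In both cases $\omega_C=-B$. By (V1), $H^1(Z,kB)=0$ for $Z\subseteq C$ when $k\ge0$ or $k=-2$, when $k=-3$ in No.~$12$, and when $k=-1$ and $Z\ne C$.

The marked points are a fixed point $P$ of index $5$ and a pair $Q,\tau Q$ of index $r\ge5$. They all lie on $C$. If $C$ were integral, $\omega_C$ would have degree at least $-2+\frac{12}5>0$. So Lemma~\ref{lem:curve} applies to each component. Components meet only at marked points, as $-2B$ is attained. Hence an edge $\Gamma$ joins $P$ to $Q$. Put $Z=\Gamma\cup\tau\Gamma$.

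By \eqref{eq:att} the weights $1,3$, and in No.~$12$ also $2$, are attained on $Z$ at $P$. By Lemma~\ref{lem:inv}(i), the parameter of $\tG$ has none of these weights. In No.~$28$ it does not have weight $2$ either: weight $1$ would have least order $3$, but the coordinates have weights $(1,3,4)$, so none has order one. Thus the parameter has weight $-1$, and this weight is not attained. Therefore $H^1(Z,-B)\ne0$ and $Z=C$. Lemma~\ref{lem:inv}(ii) now gives $\deg\omega_C|_{\tG}\ge-\frac15-\frac1r+\frac25\ge0$, a contradiction.

\emph{No.~$18$.} Here $q=3$, $B^3=\frac97$, $h^0(A)=2$ and $h^0(A+\sigma)=1$. The marked points are a fixed point $P=\frac17(1,3,6)$ and two points of index $2$ interchanged by $\tau$. At $P$ the sections of $A$ are odd, so one of them has multiplicity at least $3$. The section of $A+\sigma$ is even, and no quadratic monomial has weight $1$, so it has multiplicity at least $4$. These two sections cut out a curve $C$ with $\mult_PC\ge12>7B\cdot C$. We obtain a contradiction by showing that $\mult_P\Gamma\le7B\cdot\Gamma$ for each component $\Gamma$ through $P$.

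By (V1), $H^1(\OO_\Gamma)=0$, so the coarse curve is smooth. Hence some invariant monomial has order $7$ on $\Gamma$, and $\mult_P\Gamma\le3$. In particular $\Gamma\ne C$ and Lemma~\ref{lem:curve} applies. If $n=1$, then $B\cdot\Gamma=j/7$, and we may assume $j\le2$. The orders of the coordinates are congruent modulo $7$ to $(1,3,6)$ for $j=1$ and to $(2,6,5)$ for $j=2$. Order $7$ can be reached only if the first coordinate has order $j$. If $\Gamma$ is an edge, then $B\cdot\Gamma=\frac12-\frac i7$ with $i\le3$. The weight $-1$ is attained on the proper subcurve $\Gamma\cup\tau\Gamma$. By Lemma~\ref{lem:inv}(i), $i\ne1$ and some coordinate has order one. This forces $i=2$, so $\mult_P\Gamma=1<\frac32=7B\cdot\Gamma$.
\end{proof}

\subsection{Special members of a pencil: Nos.~14 and 35}

\begin{lemma}\label{lem:hodge}
Let $S\subset Y$ be an integral surface on which a section $x$ of $B$ cuts a nodal cycle $\Gamma_1+\dots+\Gamma_k$, and put $d_i=B\cdot\Gamma_i$. Suppose that at the node between $\Gamma_{i-1}$ and $\Gamma_i$, of index $r_i$, the surface is $yz=\varphi(x)$, where $\varphi$ has order $\ell_i\le\infty$. Then for all real $a_i$ with $\sum d_ia_i=0$,
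\[
\sum_id_ia_i^2\le\sum_i\frac{(a_i-a_{i-1})^2}{r_i\ell_i}.
\]
\end{lemma}
\begin{proof}
On $S^\nu$ the two curves have local intersection number $1/(r_i\ell_i)$ over the node, and $\Gamma_i\cdot\sum_j\Gamma_j=d_i$. So the left side minus the right side is $(\sum a_i\Gamma_i)^2$. This class is orthogonal to $B$, and the Hodge index theorem applies.
\end{proof}

\begin{proposition}
The types Nos.~$14$ and $35$ do not occur.
\end{proposition}
\begin{proof}
Here $q=4$ and $q=3$ respectively. In degrees below $q$, the ring $R$ has one generator $x$ of degree $1$ and one generator $g$ of degree $q-1$. The $G$-characters of $g$ and $x^{q-1}$ differ. Let $C=\{x=g=0\}$. Then $\omega_C$ is trivial, and $H^1(Z,kB)=0$ for $Z\subseteq C$ and $0\ne k>-q$. We first show that $C$ is a nodal cycle.

In No.~$14$, $C$ contains two points $Q,\tau Q$ of type $\frac17(1,4,6)$. The third marked point is fixed and has index $3$. No edge joins it to $Q$, by Lemma~\ref{lem:inv}(i), since one of the attained weights $\pm1$ would have least order one. So an edge $\Gamma$ joins $Q$ to $\tau Q$. If it were $\tau$-invariant, then $\eps_Q=\eps_{\tau Q}<\frac12$, and \eqref{eq:chi} would give $\chi(\tG,-2B)=-1$. Thus $\Gamma\cup\tau\Gamma$ is a cycle. By (V1) it equals $C$, and $d_i=\frac17$.

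In No.~$35$, $C$ has degree $\frac35$ and contains an orbit of three points $Q_j=\frac15(1,3,4)$. The remaining marked point $P$ is fixed and has index $2$. Suppose that an edge joins $P$ to $Q_1$, and let $Z$ be the union of its three translates. Its degree $\frac12-\eps_{Q_1}$ is at most $\frac15$, so it equals $\frac1{10}$, and the parameter at $Q_1$ has weight $2$. Then $h^0(\tilde Z,2B)=3$. But $T\otimes2B$ has a section at each $Q_j$ and two at $P$, so $H^1(Z,2B)\ne0$, which is false. Therefore an edge joins two of the $Q_j$. Its translates form a triangle, which equals $C$, and $d_i=\frac15$.

In both cases the triviality of $\omega_C$ forces simple poles, so the vertices are nodes. No coordinate there has weight $q-1$. Hence $x$ is a coordinate, and by the Morse lemma $S_\lambda=\{g+\lambda x^{q-1}=0\}$ has the form of Lemma~\ref{lem:hodge}, with $\ell_i\equiv q-1\pmod r$. For a given node, a unique $\lambda$ gives $\ell\ge q-1+r$ there. This $S_\lambda$ is irreducible. Otherwise $\varphi=0$ at two nodes; as they lie in one $G$-orbit, $\lambda=0$, and Lemma~\ref{lem:irr} applies to $\{g=0\}$.

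Apply Lemma~\ref{lem:hodge} with $a=(1,-1)$, respectively $(1,0,-1)$, the special node lying between the first and last components. We get
\[
\tfrac27\le\tfrac4{21}+\tfrac4{70},\qquad\text{respectively}\qquad\tfrac25\le\tfrac2{10}+\tfrac4{35}.
\]
Both are false.
\end{proof}

\subsection{Forced torsion: Nos.~23 and 32}

\begin{proposition}
The type No.~$23$ does not occur, and No.~$32$ does not occur with $h^0(B)>0$.
\end{proposition}
\begin{proof}
Here $q=3$ and $|B|$ has one member $S$, which is reduced. Either $Y$ has basket $4\times[2,1]+2\times[4,1]$ and $B^3=\frac12$, or it has basket $2\times[2,1]+2\times[8,3]$ and $B^3=\frac14$. Every $G$-fixed point has index at most two.

The pair $(Y,S)$ is lc. Otherwise let $W$ be the minimal lc centre at the threshold; it is $G$-invariant. By (V3), the bundles $\pm B$ and $-2B$ have no cohomology on $W$. This excludes a point of index at most two, so $W$ is an edge. By \eqref{eq:chi} for $-2B$, exactly one of its two numbers $\eps$ is at least $\frac12$. So both ends are $G$-fixed and have index two, whence both numbers equal $\frac12$, a contradiction.

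The surface $S$ is normal. Indeed its equation is odd at every marked point, so each marked point of $\Sigma$ is a triple point of $S$ and hence a minimal lc centre. Thus $\Sigma$ has at most one marked point. By (V2), $H^1(\Sigma,kB)=0$ for $k\ge-1$ and $H^0(\Sigma,B)=0$. So all components have $n=1$ and carry a section of $B$. These sections vanish at the marked point, and they glue because $\Sigma$ is seminormal. Hence $\Sigma=\varnothing$.

The general germs are smooth, and Lemma~\ref{lem:top}(i) gives $b_2(S')=4$, respectively $2$. There are $6$, respectively $4$, points of even index. By Lemma~\ref{lem:top}(iii), $\Cl(Y)$ has $2$-torsion. If $|G|=2$, some class of order two is invariant. It gives a Galois quasi-\'etale cover of $X$ of degree four, contradicting $|\Clt(X)|=2$. If $G=(\ZZ/2)^2$, apply this argument to an intermediate double cover with the basket and degree of No.~$23$. For these data Riemann--Roch alone bounds the torsion by $\ZZ/2$ \cite[\S\S3, 6]{Kh}, whatever the Picard number.
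\end{proof}

\subsection{Index two: covers with a pencil}
From now on $q=2$. In this subsection $h^0(B)=2$, and $C=\{x_0=x_1=0\}$ for a semi-invariant basis $x_0,x_1$. Then $\omega_C$ is trivial. For $Z\subseteq C$ we have $H^1(Z,kB)=0$ if $k=-1$, if $k\ge1$, or if $k=0$ and $Z\ne C$. At a marked point at most one coordinate has weight one, so $C$ is singular there.

\begin{proposition}
The types Nos.~$91$, $92$, $96$ and $101$ do not occur.
\end{proposition}
\begin{proof}
The only fixed marked point is $P=\frac15(1,2,4)$. Some edge $\Gamma$ joins it to another marked point $Q$, of index $r$. Put $Z=\Gamma\cup\tau\Gamma$. The weights $\pm1$ are attained at $P$, and their least orders add up to $5$. By Lemma~\ref{lem:inv}(i), the coordinate of weight $2$ is a parameter on $\Gamma$. So $d=B\cdot\Gamma=\frac35-\eps_Q$. Let $m$ be the multiplicity of $\Gamma$ in $C$. If $m=1$, then $\deg\omega_C|_{\tG}\ge-\frac15-\frac1r+\frac25+\frac1r>0$. Hence $m\ge2$.

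\emph{Nos.~$96$ and $101$.} Here $r\ge5$. Suppose that a general $S\in|B|$ is generically smooth along $\Gamma$. The sheaf $\mathcal Hom(I_Z,\omega_S)$ maps onto $\omega_Z$, so on $S^\nu$ we have $(K_S+Z)\cdot\Gamma\ge\frac15-\frac1r\ge0$ by Lemma~\ref{lem:inv}(ii). Thus $Z\cdot\Gamma\ge d$. But $d=C\cdot\Gamma\ge mZ\cdot\Gamma$, a contradiction. So all members are singular along $\Gamma$, whence $m\ge4$ and $8d\le B^3$.

In No.~$96$, $Q=\frac15(2,2,3)$ and $B^3=\frac85$. Since weight $-1$ is attained, $\eps_Q=\frac25$ and $\Gamma$ is smooth at $Q$. So $C=4Z$ has multiplicity $4$ at $Q$. But weight $1$ contains no linear monomial and only one quadratic one, so the multiplicity is at least $6$.

In No.~$101$, $Q=\frac17(1,2,6)$ and $B^3=\frac{44}{35}$, so $\eps_Q=\frac47$ and $d=\frac1{35}$. The parameter at $Q$ has weight $5$, and all coordinates have order at least $3$. Weight $3$ has least order $2$, so it is not attained. This contradicts \eqref{eq:att}, as $\chi(\tG,3B)=1+\frac3{35}-\frac45-\frac27=0$.

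\emph{Nos.~$91$ and $92$.} Here $r=3$ and $d=\frac4{15}$. Every component which does not join $P$ to a point of index three has degree in $\frac13\ZZ$ or $\frac15\ZZ$. So $15B^3=8m'+5a+3b$, with integers $m'\ge m\ge2$ and $a,b\ge0$.

In No.~$91$ this number is $26$, so $m'=2$, $a=2$ and $b=0$. Thus $C-2Z$ has at most two components, counted with multiplicity. Each has total multiplicity at most $3\sum\eps\le2$ at the marked points. All four units are needed at the two marked points outside $Z$, where $C$ is singular. So $C$ is disconnected, which is false.

In No.~$92$ the number is $16$, so $C=2Z$. Here $\Gamma=\PP(3,5)$ is smooth, $B|_\Gamma=\OO(4)$, and the conormal bundle $N^*$ has trivial determinant. The sections $dx_0,dx_1$ span generically a subbundle $\OO(j)\subset N^*\otimes B$. The multiplicities of $C$ at $P$ and $Q$ are $4<6$ and $2<4$, so at each of these points some member of $|B|$ is smooth. Hence $15\mid j$ and $j\ge0$. The double curve $2\Gamma$ has $H^1(\OO)=H^1(\Gamma,\OO(4-j))$, and this vanishes only for $j=0$.

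So one of the invariant surfaces $S=\{x_i=0\}$ is smooth along $C$, and $B|_S=2Z$ in $\Pic S$. Since $Y\setminus S$ is smooth and affine, $H^2(Y,\ZZ)\to H^2(S,\ZZ)$ is injective with torsion-free cokernel. Thus $B$ is twice a $\tau$-invariant class, which is impossible.
\end{proof}

The other cases with a pencil are
\begin{equation}\label{eq:list}
\text{Nos. }57,65,67,73,75,77,81,82,121,122,125;\qquad 154,155,161,174,176,
\end{equation}
where No.~$176$ is taken with torsion $\ZZ/6$. In all of them $G$ is cyclic and acts freely on the marked points. In the first group $|G|=2$, and $\tau$ has eight smooth fixed points. In the second group $|G|\ge3$.

\begin{lemma}\label{lem:cycle}
In the cases \eqref{eq:list}, $C$ is a nodal cycle whose nodes are the marked points. The group $G$ rotates it, and every member of $|B|$ is integral.
\end{lemma}
\begin{proof}
\emph{Step 1: $(Y,2|B|)$ is lc.} Otherwise let $W\subset C$ be the minimal lc centre at the threshold. It is $G$-invariant and $H^0(W,B)=0$. So it is not a point, and it is a smooth edge along which $C$ is not reduced. Its ends form a $G$-orbit, so $|G|=2$.

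The curve $\Gamma=W/\tau\subset X$ has orbifold points of orders $2,2,r$. Put $\delta=A\cdot\Gamma$, so that $\frac1{2r}\le\delta<\frac12$. Bundles on $\Gamma$ with trivial isotropy action at the two points of order $2$ come from $\PP(1,r)$; they are sums of line bundles $\OO(j)$ of degree $j/r$. Neither $A$ nor $A+\sigma$ has a section on $\Gamma$, so each of them is Cartier at exactly one of those two points. Also $K_\Gamma=\sigma\otimes\OO(-1)$, and the conormal bundle is
\[
N^*=\sigma\otimes\bigl(\OO(j_1)\oplus\OO(j_2)\bigr),\qquad j_1+j_2=1-2r\delta\le0 .
\]
The singularities are isolated, so $j_1,j_2\ne0$.

We claim that $C/\tau$ contains a double structure on $\Gamma$ whose conormal bundle $N$ has negative degree. This is clear if $dx_0=dx_1=0$ along $\Gamma$. Otherwise take $dx_i\ne0$, and let $N$ be the quotient of $N^*$ by its saturation. The form $dx_i$ vanishes at the point of order $2$ where $x_i$ is even. So the saturation has degree at least $\frac12-\delta>0$, and the claim follows.

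Now $N=\sigma\otimes\OO(j)$ with $j<0$, so $H^1(N)=H^0(\OO(-1-j))^\vee\ne0$. Hence $C$ is the preimage of this double structure. It has only two marked points, and its ideal there is $(u,v^2)$ for coordinates $u,v$. Both generators have weight one. So the weights are $(1,2,-1)$ and include $\frac{r+1}2$, whence $r=3$ and $B^3=\frac23$. This is No.~$61$, which is not in \eqref{eq:list}.

\emph{Step 2: the cycle.} By Step~1, $C$ is seminormal and Gorenstein, hence nodal. It is singular exactly at the marked points and $\omega_C$ is trivial, so it is a cycle, of length $k$ say. If $|G|=2$, one of $x_0,x_1$ is even at each fixed point, so $C$ contains no fixed point. Thus in every case $G$ acts by rotations. It therefore fixes the generator of $\omega_C$, and the classes $A_i$ of $x_i$ satisfy $A_0+A_1=-K_X$. The local types in \cite[\S6]{Kh} now show that $A_1-A_0$ generates $\Clt(X)$ and that Lemma~\ref{lem:irr} applies to both $A_i$. So $G$ acts faithfully on the pencil, and its two invariant members are irreducible.

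\emph{Step 3: the other members.} All members are reduced, because $C$ is. Suppose that $S\in|B|$ is reducible. Each component of $C$ lies on one component of $S$, and this component can change only at a node where $S$ is singular. Exactly one member is singular at a given node. As $S$ has trivial stabiliser, each $G$-orbit contains at most one such node. There are $k/|G|\le3$ orbits, so each component $S_1$ of $S$ meets $C$ in a single arc. Since $\sum_{g}gS_1$ is a multiple of $B$, the degree of that arc is a multiple of $B^3/|G|$. Its two ends then lie in one orbit, a contradiction.
\end{proof}

\begin{proposition}
None of the cases \eqref{eq:list} occurs.
\end{proposition}
\begin{proof}
At a node of $C$ some member of $|B|$ is smooth, so some coordinate has weight one. This excludes Nos.~$67$, $73$, $75$, $81$ and $121$. In the other cases fix a node of the largest index $r$, and let $S$ be the member singular there. Lemma~\ref{lem:hodge} applies, with $\ell\ge r+1$ at this node and $\ell\ge1$ at the others.

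If $k$ is even, take $a=\pm1$ on the two halves between this node and the opposite one. We get $B^3\le\frac4r+\frac4{r(r+1)}$, which fails as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\text{No.}&65,155,176&122&77&125&82\\\hline
r&3&5&7&7&9\\
B^3&2&\frac{22}{15}&\frac67&\frac{32}{21}&\frac89\\
\text{bound}&\frac53&\frac{14}{15}&\frac9{14}&\frac9{14}&\frac{22}{45}
\end{array}
\]
For No.~$154$ the vector $(1,0,-1)$ gives $\frac45\le\frac25+\frac2{15}$. For No.~$174$ the vector $(1,1,0,-1,-1)$ gives $\frac43\le\frac23+\frac13$. Both are false.

There remain Nos.~$57$ and $161$, with $k=4$ and $r=3$. Let $\Gamma_i$ join $P_i$ to $P_{i+1}$, and let $t_i\in R_1$ define the member singular at $P_i$. For $a=(2,1,-1,-2)$, Lemma~\ref{lem:hodge} gives equality at best with one special node, and fails with two. So the $t_i$ are pairwise non-proportional.

Modulo $(x_0,x_1)$, the space $R_2$ has a basis $y_i$, with $y_i$ supported on $\Gamma_i$. The space $R_3$ has a basis $z_i$, with $z_i(P_j)\ne0$ only for $j=i$. Since $y_1y_3$ vanishes on $C$,
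\[
y_1y_3=\sum l_jz_j+\sum q_jy_j+c
\]
for binary forms $l_j,q_j,c$ in $x_0,x_1$. At $P_j$ take a general $x\in R_1$ and use the coordinates $x,y_{j-1},y_j$, with weights $1,2,2$. The weight two parts of the other $y_i$ are multiples of $x^2$, and $t_j$ is congruent to a non-zero multiple of $y_{j-1}y_j$ modulo $x$ and terms of higher weight. The terms of weight one give $l_j\in\CC t_j$, and those of weight four modulo $x$ then give $l_j=0$. The same holds for $y_2y_4$. After adding uniquely determined quadrics in $x_0,x_1$ to the $y_i$, we have
\[
y_1y_3=q_2y_2+q_4y_4+c,\qquad y_2y_4=q_1y_1+q_3y_3+c' .
\]
The terms of weight four at $P_j$ now show that $t_j$ divides $q_{j-1},q_j,c,c'$. Hence the functions $\eta_i=y_i/(t_{i+2}t_{i+3})$ satisfy equations with constant coefficients:
\[
\eta_1\eta_3=\kappa_2\eta_2+\kappa_4\eta_4+\kappa,\qquad\eta_2\eta_4=\kappa_1\eta_1+\kappa_3\eta_3+\kappa' .
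\]
Let $F\subset\mathbb A^4$ be this surface and $\bar F\subset\PP^4$ its closure. The group $G$ permutes the $\eta_i$ up to scalars, so it acts on $\bar F$.

On a general $S\in|B|$, resolve the four points $\frac13(1,1)$ and contract the $\Gamma_i$. The result is a smooth quartic del Pezzo surface, in which $S\setminus C$ is the complement of a quadrilateral of lines. The functions $1,\eta_1,\dots,\eta_4$ give its anticanonical embedding. So the generic fibre of $Y\setminus C\to\PP^1$ is the constant surface $F$. We obtain an equivariant surjection $\Cl(Y)\to\Pic F$ which kills $B$. Hence $G$ has no invariants on the two-dimensional space $\Pic F\otimes\QQ$.

Now $G$ rotates the ample quadrilateral freely. So each $g\ne1$ has isolated fixed points on $\bar F$, and their number is $2+\operatorname{tr}(g\mid\Pic F\otimes\QQ)$. By the holomorphic Lefschetz formula an involution has four fixed points, so it acts trivially on $\Pic F\otimes\QQ$. This excludes No.~$57$. In No.~$161$ a generator must then act as $-1$, and so it has no fixed point. This is impossible on a rational surface.
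\end{proof}

\subsection{Index two: covers with one section}
Here $|B|$ has a single member $S$, the preimage of the prime divisor $S_X\in|A|$. In Nos.~$102$, $106$, $107$, $112$, $113$, $117$, $118$, $132$, $133$, the involution fixes five smooth points and one marked point $P$, of index $3$. In No.~$152$, $G=\mu_3$ fixes two points of index $3$ and no other point.

\begin{lemma}
In these ten cases $S$ is normal.
\end{lemma}
\begin{proof}
Suppose $\Sigma\ne\varnothing$. By (V2), $\Sigma$ is connected, $H^1(\OO_\Sigma)=0$, $\chi(\OO_\Sigma)=1$ and $\chi(\Sigma,B)=0$. So the reduced coarse curve is a tree of smooth rational curves, and it contains a $G$-fixed point. At a point of index three each component is smooth, because an invariant monomial has order three on it. We filter $\OO_\Sigma$ with quotients $\mathcal F$ that are torsion-free of rank one on components.

\emph{The case $|G|=2$.} Suppose that $\Sigma$ has no marked point other than $P$. Then $B$ has a non-zero section on every component. So $\chi(\mathcal F(B))\ge\chi(\mathcal F)$ for every $\mathcal F$, and $\chi(\Sigma,B)\ge1$, which is false.

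Thus $\Sigma$ contains another marked point. On $X$, the class $L=-K_{S_X}=A+\sigma$ generates all local class groups, and $H^1(\Sigma/\tau,\pm L)=0$ by (V2). By Lemma~\ref{lem:curve}, some edge of $\Sigma/\tau$ joins the image of a fixed point to the image of a non-fixed marked point $Q$, of index $r\ge3$. Its preimage is not irreducible, since the edge would then have a third orbifold point. So the preimage is $Z=\Gamma\cup\tau\Gamma$, where $\Gamma$ is an edge joining $P$ to $Q$.

Weight $1$ is attained on $Z$. By Lemma~\ref{lem:inv}(i), the parameter at $P$ has weight $-1$, and $H^1(Z,-B)\ne0$. Hence $S=S_1+\tau S_1$ is reducible and $h^0(\omega_\Sigma(B))=1$. The curve $D=S_1\cap\tau S_1\subseteq\Sigma$ has $\omega_D(B)=\OO_D$. Its generator therefore lies in $H^0(\omega_Z(B))$, which forces $D=Z$. Lemma~\ref{lem:inv}(ii) then gives $-B\cdot\Gamma\ge-\frac13-\frac1r+\frac23\ge0$, a contradiction.

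\emph{No.~$152$.} By Lemma~\ref{lem:irr}, $S$ is irreducible, so $H^1(\Sigma,-B)=0$. An edge through a fixed point is $G$-invariant. Otherwise \eqref{eq:att}, applied to its three translates, would give three coordinates of the same weight. So all marked points of $\Sigma$ are fixed, and there is at most one edge $\Gamma$, of degree $\frac13$.

On each component $2B$ has a section, so $\chi(\mathcal F(B))\ge\chi(\mathcal F(-B))$. As $\chi(\Sigma,B)=0\le\chi(\Sigma,-B)$, equality holds for every $\mathcal F$. It fails for the structure sheaf of a component with $n=1$, so $\Sigma$ is supported on $\Gamma$. It also fails for the conormal bundle $N^*$ of $\Gamma$, whose fibres at the ends contain weight $1$. Hence $\Sigma$ does not contain the first infinitesimal neighbourhood of $\Gamma$, and $S$ has multiplicity two along $\Gamma$.

On $X$ the ends have type $\frac19(1,2,8)$, in coordinates $x,y,z$. The image of $\Gamma$ has degree $\frac19$, so it is tangent to the $y$-axis at both ends. The lowest monomials of weight $1$ modulo $9$ that are quadratic in $x,z$ are $x^2y^4$, $xzy^5$ and $z^2y^6$. So the quadratic form of $S$, a section of $\operatorname{Sym}^2N^*\otimes B$, vanishes to order at least four at both ends. Since $\deg N^*=0$, its discriminant has degree $\frac23$ and must vanish. The form is thus a section of $N_1^2\otimes B$ for a subbundle $N_1$, and $\deg N_1\ge\frac76$.

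Put $N_2=N^*/N_1$. The cubic term of $S$ in the direction $N_2$ is a section of $N_2^3\otimes B$, which has negative degree, so it is zero. The transverse singularity is therefore a tacnode or worse. So $\Sigma$ contains the double structure with conormal bundle $N_2$. But $\deg N_2(-B)<-1$, whence $H^1(\Sigma,-B)\ne0$, a contradiction.
\end{proof}

\begin{proposition}
The types Nos.~$102$, $106$, $107$, $112$, $113$, $117$, $118$, $132$, $133$ and $152$ do not occur.
\end{proposition}
\begin{proof}
In No.~$112$, $Y$ has two points $\frac17(2,2,5)$. For the valuation with weights $(3,3,4)$, every function of weight one has value at least $12$. So the lc threshold of $S$ at both points is at most $\frac56$. Since $S$ is normal, the non-klt locus of $(Y,\frac56S)$ is finite, and this contradicts connectedness.

In the other cases we apply Lemma~\ref{lem:top} to $S_X$. The class $A$ is Cartier at the points of index two. The general germ is $A_3$ at $[6,1]$, $D_4$ at $[5,1]$, $D_5$ at $[7,2]$, $D_6$ at $[9,2]$, and smooth elsewhere. Using $2A\cdot c_2=24-\sum(r-\frac1r)$, we find
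\[
\begin{array}{c|ccccccccc}
\text{No.}&102&106&107&113&117&118&132&133&152\\\hline
e(S')&4&3&3&2&1&2&2&3&3
\end{array}
\]
Part (i) excludes Nos.~$113$, $117$, $118$ and $132$. Nos.~$102$, $106$, $133$ have $3$, $4$, $2$ points of index divisible by three, so part (iii) excludes them.

In No.~$107$ the link at $[6,1]$ is a lens space with $|H_1|=24$. The link at $[5,1]$ has fundamental group $Q_8\times\ZZ/5$, so $|H_1|=20$. The number in part (ii) is $24\cdot20\cdot\frac4{15}=128$. In No.~$152$ it is $9\cdot9\cdot5\cdot\frac{13}{45}=117$. Neither is a square.
\end{proof}

\subsection{Index two: covers without sections}
It remains to treat Nos.~$55$, $56$, $66$, $126$, $127$, $145$, $150$ and $160$. Here $h^0(B)=0$ and $|2A|\ne\varnothing$. In No.~$160$ we replace $X$ by $Y/\mu_2$ and $G$ by $\mu_2$. This quotient has the basket, degree and local types of No.~$66$, although its Picard number may be larger. Its pencil $|2A|$ is spanned by the preimages of two distinct prime divisors, so it has no fixed component. In all cases a general $S\in|2A|$ on $X$ is therefore reduced, and $K_S\equiv0$.

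\begin{lemma}
The pair $(X,S)$ is lc.
\end{lemma}
\begin{proof}
Suppose not, and let first $|G|=2$. The minimal lc centre $W\subset Y$ at the threshold is $\tau$-invariant. It lies over the base locus of $|2A|$, so $H^0(W/\tau,2A)=0$. The class $2A$ is Cartier at the images of the fixed points, so $W$ is a curve. As $\deg K_W<0$, it is rational with at most two marked points, which are interchanged. Then $2A$ fails to be Cartier at no more than one point of $W/\tau$. It therefore has a section, a contradiction.

In Nos.~$145$ and $150$, $G=\mu_3$ has two fixed points. Their images have coordinates $y,x,u$ of weights $(2,4,5)$ modulo $9$, and $\sigma$ has weights $3$ and $6$ there. Let $Z$ be the subscheme defined by the multiplier ideal of $(1-\epsilon)S$.

Suppose that $Z$ is finite. Its preimage is connected, so it is supported at one of these two points. The only monomials of weight $2$ and degree at most four are $y$, $xyu$, $y^3u$ and $u^4$. The first two are absent from the equation of $S$, as the pair is not lc. For the valuation with $v(x)=4$ and $v(y)=v(u)=5$, we have $v(S)\ge20>14+v(y)$. So $y$ is not in the multiplier ideal, and $H^0(Z,2A)\ne0$. This contradicts Nadel vanishing, since $h^0(2A)=1$.

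So $S$ has threshold $c<1$ along some curve; take $c$ minimal. After perturbing $cS$, its multiplier scheme is, up to finitely many points, one integral curve $\Gamma\subset S$. By Nadel vanishing, the coarse preimage of $\Gamma$ in $Y$ is a connected tree of smooth rational curves, and for all $j$
\[
\chi(\OO_\Gamma)=1,\qquad\chi(\Gamma,\pm\sigma)=\chi(\Gamma,A+j\sigma)=\chi(\Gamma,2A)=0\le\chi(\Gamma,2A+j\sigma).
\]

If the preimage is irreducible, then $\Gamma$ passes smoothly through both points of index $9$. For tangent weight $2$, $4$ or $5$, the least orders of $A$, $A+\sigma$, $A+2\sigma$ at the first point are $(5,2,8)$, $(7,1,4)$ or $(2,8,5)$. At the second point the last two entries are interchanged. The three sums must agree, so both tangent weights are $2$. The corresponding sums for $2A$ and $2A+\sigma$ are then $2$ and $11$. Hence $\chi(\Gamma,2A+\sigma)=-1$, which is false.

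Otherwise the preimage has three components, meeting at one fixed point. Then $\Gamma$ has one branch there, with isotropy $\mu_3$, and $\sigma$ is trivial on $\tG$. Let $\delta_w$ be the length of the weight $w$ part of $T$ at this point. The displayed conditions give
\[
\delta_0=0,\qquad\delta_3=1,\qquad\delta_1=\delta_4,\qquad\delta_2\ge\delta_8 .
\]
So a monomial of weight $3$ has order $3$; it is $x^3$ or $yu^2$. If $x$ has order one, then $\delta_4=0<\delta_1$. If $y$ has order one, then $\delta_2=0<\delta_8$. Both are impossible.
\end{proof}

\begin{lemma}
The surface $S$ is normal.
\end{lemma}
\begin{proof}
The conductor $\Sigma\subset X$ is seminormal and lies in the base locus of $|2A|$. Its singular points are lc centres, so by Nadel vanishing $2A$ is not Cartier at them. By (V2), $A$ and $2A$ have no sections on $\Sigma$. By seminormality they have none on any normalised component $\tG$.

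The branches of $\Sigma$ at a point are smooth with independent tangents. At a terminal point of odd index they are therefore tangent to coordinate axes and have full isotropy. Let $\tG$ have genus $g$, with $s$ points of order two and $n$ points of odd order $r_i>1$. The discriminant of the quadratic form of $S$ is a non-zero section of $-2K_{\tG}$. It vanishes to order at least two at each of the $n$ points. Hence $4-4g-s-2n\ge0$. Since $2A$ has no section, $g=s=0$ and $n=2$.

Let $o,o'$ be the numbers $o_P(A)$ at the two ends. By \eqref{eq:chi} for $A$ and $2A$, we have $o+o'>1$ and, say, $o<\frac12$. At a point $P$ with weights $(2,a,-a)$, exactly one axis has $o_P(A)<\frac12$. Call this value $m(P)$; the other axes have values at most $1-m(P)$. Orient each component away from its end with $o<\frac12$. Then $m$ strictly decreases along components, and at most one component leaves each point. So $\Sigma$ contains no cycle.

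The class $\sigma$ is Cartier along $\Sigma$. For $|G|=2$ this holds because $s=0$. For $|G|=3$, a component through one point of index $9$ would end at the other, as $\sigma$ has degree zero; but $m$ takes the same value at both. Thus $\pi^{-1}(\Sigma)$ consists of $|G|$ disjoint copies of $\Sigma$, and by (V2) the surface $\pi^{-1}(S)$ is irreducible.

Suppose $\Sigma\ne\varnothing$. The normalisation of $\pi^{-1}(S)$ with its conductor is then an lc pair with trivial log canonical class and disconnected non-klt locus. Such a surface pair is plt \cite[12.3.1]{FA}. So along $\Sigma$ the surface $S$ has only normal crossing and pinch points \cite[\S4]{KSB}. At these the discriminant vanishes to order at most one, a contradiction.
\end{proof}

\begin{proposition}
The types Nos.~$55$, $56$, $66$, $126$, $127$, $145$, $150$ and $160$ do not occur.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:top}. The general germs are smooth, and $S'$ has an $A_{r-1}$ point at each point of odd index $r$.

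If $|G|=2$, then $e(S')=12-\sum(r-1)$, summed over these points. This equals $2$ in Nos.~$55$, $56$, $126$, $127$, contrary to part (i). In Nos.~$66$ and $160$ we get $b_2(S')=2$, and there are four points of index three. A class of order three is non-Cartier at points whose indices add up to $18$ \cite[Proposition~2.9]{Pro}, so there is no such class. This contradicts part (iii).

In Nos.~$145$ and $150$ the minimal resolution of $S'$ is almost complex, with $b_1=0$, $c_1^2=0$ and $e=24$. Its signature is $-16$, so $b_2^-=19$. But its exceptional curves span a negative definite lattice of rank $\sum(r-1)=20$.
\end{proof}

This completes the proof of Theorem~\ref{thm:excl}.

\section{The table}\label{sec:table}

Of the $176$ types, $46$ are now realised and $115$ are excluded. The remaining fifteen are listed below. For each of them $\Clt(X)=\ZZ/2$ and $h^0(Y,B)=0$. We also do not decide whether No.~$36$, which occurs with torsion $\ZZ/4$, can occur with torsion $\ZZ/2$.

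\begin{center}\small
\begin{tabular}{r|c|l|c}
No.&$q$&basket&$A^3$\\\hline
30&3&$5\times[2,1],\ [4,1],\ [10,3]$&$1/20$\\
32&3&$4\times[2,1],\ 2\times[4,1],\ [8,3]$&$1/8$\\
83&2&$2\times[2,1],\ 2\times[6,1],\ [7,1]$&$4/21$\\
84&2&$2\times[2,1],\ 2\times[6,1],\ [7,2]$&$1/21$\\
86&2&$2\times[2,1],\ 2\times[6,1],\ [9,2]$&$1/9$\\
95&2&$3\times[2,1],\ 3\times[3,1],\ [10,3]$&$1/5$\\
99&2&$3\times[2,1],\ [7,1],\ [10,3]$&$2/35$\\
119&2&$8\times[2,1],\ 2\times[3,1],\ [5,1]$&$4/15$\\
120&2&$8\times[2,1],\ 2\times[3,1],\ [5,2]$&$1/15$\\
123&2&$8\times[2,1],\ [3,1],\ [7,1]$&$4/21$\\
124&2&$8\times[2,1],\ [3,1],\ [7,2]$&$1/21$\\
129&2&$2\times[2,1],\ [3,1],\ [5,1],\ 2\times[6,1]$&$4/15$\\
130&2&$2\times[2,1],\ [3,1],\ [5,2],\ 2\times[6,1]$&$1/15$\\
131&2&$3\times[2,1],\ [3,1],\ [5,1],\ [10,3]$&$2/15$\\
176&2&$2\times[2,1],\ 3\times[3,1],\ 2\times[6,1]$&$1/3$
\end{tabular}
\end{center}

\end{document}
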